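\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent{\sc Proof.}\ }
\newcommand{\pfof}[1]{\medskip\noindent{\sc Proof of Theorem \ref{#1}.}\ }
\newcommand{\qed}{\null\hfill\rule{2mm}{2mm}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{\bf An elementary bound for the size of Diophantine $m$-tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n\neq 0$ be an integer, and let $S$ be a set of positive integers in
which the product of any two distinct elements, increased by $n$, is a
square. Dujella proved that $|S|\leq 32$ for $|n|\leq 400$ and that
$|S|<267.81\log|n|\,(\log\log|n|)^2$ for $|n|\geq 400$. We give a short
elementary proof, with the bounds $31$ and $15\log|n|$. It needs no outside
theorem on Diophantine approximation or on the distribution of primes, and
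no computer search.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{{\it 2020 Mathematics Subject Classification.}
Primary 11D09, 11D45; Secondary 11N36.

{\it Key words.} Diophantine $m$-tuple, divided differences, gap principle,
larger sieve}}

\section{Introduction}

Fix an integer $n\neq 0$. A set $S$ of positive integers has the
\emph{property $D(n)$} if $ab+n$ is a perfect square for all distinct
$a,b\in S$; when $|S|=m$, one speaks of a Diophantine $m$-tuple. The
classical example is Fermat's set $\{1,3,8,120\}$, with $n=1$. Write
\[ M_n=\sup\{|S| : S \mbox{ has the property } D(n)\}. \]
He, Togb\'e and Ziegler \cite{HTZ} showed that $M_1=4$, and $M_n$ is expected
to be bounded independently of $n$.

The first bound valid for every $n$ is due to Dujella \cite[Theorem 4]{D1}:
\begin{equation}\label{old}
\begin{aligned}
M_n&\leq 32 &&\mbox{for } |n|\leq 400,\\
M_n&<267.81\,\log|n|\,(\log\log|n|)^2 &&\mbox{for } |n|\geq 400.
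\end{aligned}
\end{equation}
In \cite{D2} he simplified the sieve part of the proof and obtained the bounds
$31$ and $15.476\log|n|$. Becker and Murty \cite{BM} refined the sieve for
large $|n|$, and Yip \cite{Yip} reached $M_n\leq(2+o(1))\log|n|$. These papers
all rely on the treatment of large elements in \cite{D1}, and through it on
Bennett's theorem \cite{Ben} on simultaneous approximation. The explicit bounds
also use the prime number estimates of Rosser and Schoenfeld and, for
$|n|\leq 400$, a computer search through the tuples in $[1,n^2]$.

Our aim is to prove (\ref{old}) without these three tools. We keep Dujella's
plan, in which large elements are counted with a gap principle and the others
with a sieve. Put
\[ T=\max\{5|n|,\ \tfrac23|n|^{4/3}\}, \]
call an element \emph{large} if it exceeds $T$ and \emph{small} otherwise, and
let
\begin{align*}
A_n&=\sup\{|S\cap(T,\infty)| : S \mbox{ has the property } D(n)\},\\
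B_n&=\sup\{|S\cap[1,T]| : S \mbox{ has the property } D(n)\}.
\end{align*}

For large elements, the mean value theorem for divided differences takes the
place of Bennett's theorem. The gap principle comes from a $3\times3$ integer
determinant. It takes effect at about $|n|$, whereas those of \cite{D1,D2,Yip}
start at $n^2$, and no intermediate range is needed.

\begin{theorem}\label{tm:1}
$A_n\leq 14$ for every $n\neq0$.
\end{theorem}

For small elements, a crude form of the sieve of \cite{D2} is enough.

\begin{theorem}\label{tm:2}
$B_n<\frac{32}{3}\log|n|+11$ for $|n|\geq 400$.
\end{theorem}

The same determinant, with a congruence modulo $4$, replaces the computer
search.

\begin{theorem}\label{tm:3}
If $|n|\leq 400$, then a set with the property $D(n)$ has at most $20$ elements
greater than $2\sqrt{|n|}$ and at most $11$ other elements.
\end{theorem}

Together these give the following result, which contains (\ref{old}).

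\begin{theorem}\label{tm:4}
$M_n\leq 31$ for $|n|\leq 400$, and $M_n<15\log|n|$ for $|n|\geq 400$.
\end{theorem}

The property $D(n)$ passes to subsets, so it suffices to treat finite sets.
From now on $S$ is a finite set with the property $D(n)$.

\section{Large elements}

Let $f$ be a smooth real function and let $x_0\leq\cdots\leq x_m$. Recall that
the divided difference $f[x_i,\ldots,x_{i+j}]$, of order $j$, equals
$f^{(j)}(x_i)/j!$ if $x_i=x_{i+j}$, and that otherwise
\begin{equation}\label{rec}
f[x_i,\ldots,x_{i+j}]
=\frac{f[x_{i+1},\ldots,x_{i+j}]-f[x_i,\ldots,x_{i+j-1}]}{x_{i+j}-x_i}.
\end{equation}
By Rolle's theorem, $f[x_0,\ldots,x_m]=f^{(m)}(\xi)/m!$ for some
$\xi\in[x_0,x_m]$ (see \cite{dB}).

Our first lemma corresponds to \cite[Lemma 2]{D1} and uses the same
approximations. The divided difference in its proof is essentially the Pad\'e
remainder that Rickert \cite{Ric} and Bennett \cite{Ben} write as a contour
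integral. We bound it from below as well as from above, in the spirit of
Nesterenko's criterion \cite{Nes}, and so we need no independent system of
approximants.

\begin{lemma}\label{l:1}
Let $a<b<c<d$ be elements of $S$ and let $H\geq\max\{32,b,|n|\}$.
If $c\geq H^{54}$, then $d<c^{18}$.
\end{lemma}

\pf
Put $L=abc$ and $P=ab(b-a)\leq H^3/4$. Take an integer $k\geq6$, put $m=3k-1$,
and consider
\[ f(x)=\sqrt{abd}\,(L+nx)^{k-1/2},\qquad 0\leq x\leq b. \]
On this interval $|n|\leq L/2\leq L+nx\leq 2L$, and
\begin{equation}\label{tay}
\frac{f^{(j)}(x)}{j!}=\beta_j\,n^j\sqrt{abd}\,(L+nx)^{k-j-1/2},
\qquad \beta_j=\binom{k-1/2}{j}\neq0 .
\end{equation}
The expansion $(1+x)^{k-1/2}=(1+x)^k\sum_{i\geq0}\binom{2i}{i}(-x/4)^i$ shows
that $4^j\beta_j\in\Z$ and $|\beta_j|\leq2^k$. In particular,
$|\beta_j|\geq4^{-j}$.

Let $\Delta$ be the divided difference of $f$ at the nodes $0,a,b$, each taken
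$k$ times. It has order $m$, so for some $\xi\in[0,b]$ we have
\begin{equation}\label{mvt}
\Delta=\beta_m\,n^m\sqrt{abd}\,(L+n\xi)^{1/2-2k}.
\end{equation}

We now approximate $\Delta$ by a rational number. At $x=0,a,b$ the quantity
$\sqrt{abd(L+nx)}$ takes the values
\[ ab\cdot\sqrt{cd},\qquad a\sqrt{bc+n}\cdot\sqrt{bd},\qquad
   b\sqrt{ac+n}\cdot\sqrt{ad}. \]
Hence, at each node and for $j<k$, the number (\ref{tay}) is an integer multiple
of $4^{-k}\sqrt{ed}$ for some $e\in\{a,b,c\}$. Replace $\sqrt{ed}$ by the
integer $\sqrt{ed+n}$. The relative error is at most $|n|/d$, so (\ref{tay})
changes by at most
\[ \eta=2^k\sqrt{abd}\,(2L)^{k-1/2}\,|n|/d \]
and becomes an element of $4^{-k}\Z$. Run the recursion (\ref{rec}) with these
altered values. Each denominator is $a$, $b$ or $b-a$, a positive divisor of
$P$. By induction, the altered differences of order $j$ lie in
$4^{-k}P^{-j}\Z$ and are within $2^j\eta$ of the true ones. Thus there is
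$\Delta'\in4^{-k}P^{-m}\Z$ with $|\Delta-\Delta'|\leq2^m\eta$.

If $|\Delta|\leq2^m\eta$, then (\ref{mvt}) gives
$4^{-m}(2L)^{1/2-2k}\leq2^{m+k}(2L)^{k-1/2}/d$, that is,
\begin{equation}\label{low}
d\leq2^{4m+k}L^m\leq(32L)^{3k-1}.
\end{equation}
Otherwise $0<|\Delta'|<2|\Delta|$, and (\ref{mvt}) gives
\[ 1<2\cdot4^kP^m|\Delta|
 \leq 2^{3k+1}\Big(\frac{H^4}{4}\Big)^{m}H\sqrt d\,\Big(\frac2L\Big)^{2k-1/2}
 =2^{5/2-k}\sqrt d\,\Big(\frac{H^6}{L}\Big)^{2k-1/2}, \]
so that
\begin{equation}\label{high}
d>(L/H^6)^{4k-1}.
\end{equation}

Put $X=32L$. Then $L/H^6\geq X/H^7\geq X^{47/54}$, and
$\frac{47}{54}(4k-1)>3k+2$ because $k\geq6$. By (\ref{low}) and (\ref{high}),
$d$ lies in none of the intervals $(X^{3k-1},X^{3k+2}]$ with $k\geq6$. These
cover $(X^{17},\infty)$, and therefore $d\leq X^{17}\leq(H^3c)^{17}<c^{18}$.
\qed

\medskip

We turn to the gap principle. Its source is the observation, going back to
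Jarn\'{\i}k \cite{Jar}, that three lattice points on a strictly convex curve
give a nonzero integer determinant. Here the points are the columns of the
matrix $(\sqrt{a_ib_j+n})$, which lie on a projective conic. The $2\times2$
minors of such matrices were used in \cite{Gya,DL}. For a triple
$U=\{a,b,c\}$ with $a<b<c$, write $V(U)=(b-a)(c-a)(c-b)$.

\begin{lemma}\label{l:2}
If $U=\{a_1,a_2,a_3\}$ and $U'=\{b_1,b_2,b_3\}$ are disjoint triples in $S$,
then
\[ 16\prod_{i,j}\sqrt{a_ib_j+n}\;\leq\;|n|^3\,V(U)\,V(U'). \]
\end{lemma}

\pf
We may assume that $a_1<a_2<a_3$ and that the integers
$r_{ij}=\sqrt{a_ib_j+n}$ are all positive. Let $R=(r_{ij})$ and
\[ (g_{jk})=R^{\mathsf T}\,
   \mathrm{diag}(a_2-a_3,\ a_3-a_1,\ a_1-a_2)\,R. \]
This symmetric matrix has zero diagonal, since $r_{ij}^2=a_ib_j+n$. Taking
determinants, we get
\begin{equation}\label{gram}
2g_{12}g_{13}g_{23}=V(U)(\det R)^2.
\end{equation}

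Fix $j<k$ and write $p_i=r_{ij}$, $q_i=r_{ik}$, so that
\begin{equation}\label{minor}
p_i^2q_l^2-p_l^2q_i^2=n(a_l-a_i)(b_k-b_j).
\end{equation}
The Vandermonde determinant with rows $(p_i^2,\,p_iq_i,\,q_i^2)$ equals
$\prod_{i<l}(p_iq_l-p_lq_i)$. By expansion along the middle column and
(\ref{minor}), it also equals $n(b_k-b_j)g_{jk}$. Using (\ref{minor}) again,
and then $p_iq_l+p_lq_i\geq2\sqrt{p_iq_ip_lq_l}$, we find
\[ 0<g_{jk}=\frac{n^2(b_k-b_j)^2\,V(U)}{\prod_{i<l}(p_iq_l+p_lq_i)}
   \leq\frac{n^2(b_k-b_j)^2\,V(U)}{8\prod_i r_{ij}r_{ik}}. \]
By (\ref{gram}), the integer $\det R$ is therefore nonzero, and
\[ 1\leq(\det R)^2\leq\frac{n^6\,V(U)^2\,V(U')^2}{256\prod_{i,j}r_{ij}^2}. \]
\qed

\begin{lemma}\label{l:3}
By deleting at most three elements from $\{a\in S:a>2\sqrt{|n|}\}$ one obtains
a set $S^*$ with the following property. If $a<b<c$ belong to $S^*$ and
$(x,y,z)=(a,b,c)/|n|$, then
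\begin{equation}\label{gap}
(y-x)^2(z-x)^2(z-y)^2>4(xyz)^3.
\end{equation}
In particular, $z>4x^3y$.
\end{lemma}

\pf
For a triple $U=\{a,b,c\}$ of elements greater than $2\sqrt{|n|}$, put
$\Phi(U)=|n|^3V(U)^2/(abc)^3$. Any two such elements satisfy
$ab+n>\frac34ab$. So for disjoint triples Lemma \ref{l:2} gives
\[ \Phi(U)\,\Phi(U')>256\,(3/4)^9>16. \]
Delete a triple on which $\Phi$ is least, if there is any triple at all. Every
remaining triple has $\Phi>4$, and this is (\ref{gap}). The last assertion
holds because the left side of (\ref{gap}) is less than $y^2z^4$.
\qed

\pfof{tm:1}
Since $T>2\sqrt{|n|}$, it is enough to show that
\begin{equation}\label{eleven}
|S^*\cap(T,\infty)|\leq11.
\end{equation}
Suppose that $a_1<\cdots<a_{12}$ are large elements of $S^*$. Put
$h=\frac23|n|$ and $y_i=a_i/h$. The definition of $T$ gives $y_1>7$ and
$y_1^3>|n|$. As $4(2/3)^3>1$, Lemma \ref{l:3} gives
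\begin{equation}\label{grow}
y_{i+2}>y_i^3\,y_{i+1}.
\end{equation}
Let $H=y_1^3y_2$ and $t=H^{1/4}$. Then $H>\max\{32,a_2,|n|\}$ and $7<t<y_2$.
By (\ref{grow}), the numbers $y_2,\ldots,y_8$ exceed
\[ t,\quad t^4,\quad t^7,\quad t^{19},\quad t^{40},\quad t^{97},\quad t^{217} \]
respectively. Hence $a_8>\frac23t^{217}>H^{54}$, and Lemma \ref{l:1}, applied
to $a_1,a_2,a_8,a_{12}$, yields $a_{12}<a_8^{18}$.

But (\ref{grow}) also shows that $y_9,\ldots,y_{12}$ exceed
$y_8,\,y_8^4,\,y_8^7,\,y_8^{19}$ respectively. Since $y_8>H^{54}>h^{17}$, we get
$a_{12}>hy_8^{19}>(hy_8)^{18}=a_8^{18}$. This contradiction proves
(\ref{eleven}).
\qed

\section{Small elements}

The next lemma is taken, in a slightly weaker form, from \cite{D2}, where it is
deduced from an inequality of Vinogradov. We include the underlying second
moment argument.

\begin{lemma}\label{l:4}
If $p$ is a prime not dividing $n$, then $S$ meets at most $\sqrt p+4$ residue
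classes modulo $p$.
\end{lemma}

\pf
We may assume that $p$ is odd. Let $\chi$ be the Legendre symbol modulo $p$,
let $C$ be the set of nonzero classes that meet $S$, and suppose that
$g=|C|>3$. Put $F(x)=\sum_{a\in C}\chi(ax+n)$. If $x\in C$, then the terms with
$a\neq x$ equal $1$, except that one of them may vanish. Hence $F(x)\geq g-3$.
For $a,a'\in C$, the complete sum $\sum_x\chi(ax+n)\chi(a'x+n)$ equals $p-1$ if
$a=a'$ and $-\chi(aa')$ otherwise. Therefore
\[ g(g-3)^2\leq\sum_{x\bmod p}F(x)^2
   =gp-\Big(\sum_{a\in C}\chi(a)\Big)^2\leq gp, \]
and $g\leq\sqrt p+3$.
\qed

\medskip

We combine this with the idea of Gallagher's larger sieve \cite{Gal}, which is
to count prime factors of differences, and with the Chebyshev--Erd\H{o}s
argument on the middle binomial coefficient.

\pfof{tm:2}
Let $N=|n|^{4/3}\geq T$, and let $s$ be the least even integer with
$s\geq4\log N$. Since $|n|\geq400$, we have $s\geq32$. Let $\Pi$ be the product
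of the primes up to $q=s^2$.

Suppose that $S$ contains $m=2s+8$ numbers from $[1,N]$. If $p\leq q$ and
$p\nmid n$, then by Lemma \ref{l:4} they occupy at most $s+4=m/2$ classes modulo
$p$. So $p$ divides at least $m/2$ of their $\binom m2$ positive differences.
Multiplying all the differences, we get $(\Pi/|n|)^{m/2}\leq N^{m(m-1)/2}$, and
hence $\Pi\leq N^m$.

On the other hand, every prime power dividing $\binom{q}{q/2}$ is at most $q$,
and there are at most $s/2-1$ primes up to $s$. Thus
\[ 2^{s^2}\leq q\binom{q}{q/2}\leq q^{s/2}\,\Pi\leq s^sN^{2s+8}. \]
It follows that $2^s\leq sN^{9/4}\leq se^{9s/16}$. Since
$\log2-\frac9{16}>\frac18$, this gives $s<8\log s$, which is false for
$s\geq32$. Therefore $B_n\leq2s+7<8\log N+11=\frac{32}3\log|n|+11$.
\qed

\section{Small values of $|n|$}

In this section $\nu=\sqrt{|n|}$.

\pfof{tm:3}
We have $\nu\leq20$, so $T=5|n|$ and $2\nu\geq|n|/10$. Let $x<y<z$ be as in
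Lemma \ref{l:3} and put $u=(y-x)(z-y)$. Then
\[ u\leq\frac{(z-x)^2}{4},\qquad
   u=xy^2z\Big(\frac1x-\frac1y\Big)\Big(\frac1y-\frac1z\Big)
   \leq\frac{y^2(z-x)^2}{4xz}. \]
Multiply the first bound by the cube of the second, and insert the resulting
bound for $u^4$ in the square of (\ref{gap}). The variable $y$ cancels, and on
taking cube roots we obtain
\[ \frac{(z-x)^4}{(xz)^3}>16. \]
For $0<x<z$ the left side increases with $z$ and decreases with $x$. It is less
than $15$ at $(x,z)=(\frac1{10},\frac15)$, $(\frac15,\frac35)$ and
$(\frac35,5)$. So each of the intervals $[\frac1{10},\frac15]$,
$[\frac15,\frac35]$, $[\frac35,5]$ contains $a/|n|$ for at most two $a\in S^*$.
By (\ref{eleven}), at most $3+6+11=20$ elements of $S$ exceed $2\nu$.

It remains to count the elements up to $2\nu$. First let $n>0$, and suppose
that six elements lie in an interval of length $\nu$. Let $U$ consist of the
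lower three and $U'$ of the upper three. Their diameters satisfy
$\delta+\delta'\leq\nu$, so
$V(U)V(U')\leq(\delta\delta')^3/16\leq\nu^6/2^{10}$. Lemma \ref{l:2} gives
$16\nu^9\leq\nu^{12}/2^{10}$, whence $\nu^3\geq2^{14}>20^3$, a contradiction.
Thus $(0,2\nu]$ contains at most $10$ elements.

Now let $n<0$. Since $ab+n\geq0$ for distinct $a,b\in S$, at most one element
lies in $(0,\nu]$. The interval $(\nu,2\nu]$ contains at most five integers
from each class modulo $4$. We claim that it contains at most $10$ elements of
$S$. This is clear if all elements of $S$ are even. For distinct $a,b,c\in S$,
the number $a(b-c)$ is a difference of two squares, so it is not $2$ modulo
$4$. Hence, if $S$ has an odd element, its even elements are all congruent
modulo $4$, and so are its odd elements unless there are only two of them.
This proves the claim, and $(0,2\nu]$ contains at most $11$ elements.
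\qed

\pfof{tm:4}
The first bound follows from Theorem \ref{tm:3}. For $|n|\geq400$ we have
$\log|n|>5.99$, and Theorems \ref{tm:1} and \ref{tm:2} give
\[ M_n\leq A_n+B_n<\tfrac{32}{3}\log|n|+25<15\log|n|. \]
\qed

\section{Concluding remarks}

If one is willing to use the prime number theorem, Lemma \ref{l:3} also halves
the constant in Yip's bound:
\[ M_n\leq(1+o(1))\log|n| \qquad (|n|\to\infty). \]
We argue as in \cite{BM,Yip}, but the sieve now has to reach only $2|n|$
instead of $n^2$. Indeed, Lemma \ref{l:3} gives $z>x^4$, so $S$ has
$O(\log\log|n|)$ elements in $(2|n|,T]$, and by Theorem \ref{tm:1} at most $14$
beyond. Let $m=|S\cap[1,2|n|]|$; we may assume that $m\geq\log|n|$. By Lemma
\ref{l:4} and Cauchy's inequality, a prime $p\nmid n$ divides at least
$\frac m2\big(\frac{m}{\sqrt p+4}-1\big)$ of the positive differences of these
$m$ elements. Hence
\[ \sum_{p\leq m^2,\ p\nmid n}\Big(\frac{m}{\sqrt p+4}-1\Big)\log p
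   \leq m\log(2|n|). \]
Taken over all $p\leq m^2$, the sum is $(1+o(1))m^2$. The primes dividing $n$
contribute at most $m\sum_{p\mid n}p^{-1/2}\log p$, which is $o(m\log|n|)$
because $\sum_{p\mid n}\log p\leq\log|n|$. Thus $m\leq(1+o(1))\log|n|$.

The method does not decide whether $M_n$ is bounded. Absolute bounds are known
when $|n|$ is prime \cite{DL} or the square of a prime \cite{D3}.

\end{document}
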